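\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\mathrm d}
\newcommand{\eu}{\mathrm e}
\newcommand{\mse}{\mathrm{mse}}
\newcommand{\MMSE}{\mathrm{MMSE}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\po}{\mathrm{po}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\sF}{\mathsf F}
\newcommand{\sC}{\mathsf C}
\newcommand{\sN}{\mathsf N}
\newcommand{\sP}{\mathsf P}
\newcommand{\cW}{\mathcal W}

\title{Belief Propagation and the Low-Degree Threshold\\ for Planted Hypergraph Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

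\begin{document}
\maketitle

\begin{abstract}
A perfect matching is hidden in a sparse random $k$-partite hypergraph whose noise edges have average degree $d$. The matching is identifiable up to $d\approx\eu^{k-1}$, but for large $k$ the known polynomial-time guarantees require $d<(k-1)/4$. Villani and Yang conjectured that the threshold for efficient recovery is of order $k$.

We prove this conjecture for low-degree estimators and locate the threshold exactly, for every $k\ge3$ and arbitrary edge weights. Below the threshold $d_*$ of belief propagation, a polynomial-time algorithm recovers the matching exactly. Above it, every estimator of degree $o(n^{1/3})$ has error bounded away from zero. For all but countably many $d$, none of these estimators improves on the error of belief propagation. In the unweighted model, $d_*=(\eu+o(1))k$.
\end{abstract}

\section{Introduction}

Many inference problems can be solved by exhaustive search at noise levels where all known efficient algorithms fail. Matching problems show how this can depend on the arity of the constraints. In a graph, the most likely perfect matching can be computed in polynomial time, and the limits of recovering a planted matching are well understood \cite{SSZ,MMX,DWXY}. If one has to match $k\ge3$ populations, as in tracking particles over several frames, maximum likelihood is NP-hard in the worst case. The cavity method predicts a hard phase for random instances as well \cite{ATSZ}.

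We use the model of \cite{VY}. Let $V_1,\dots,V_k$ be disjoint sets of size $n$, and let $M\subseteq V_1\times\dots\times V_k$ be a uniformly random perfect matching. Its elements are the \emph{planted edges}. Every other tuple is a \emph{noise edge} independently with probability
\[
p=d/n^{k-1}.
\]
Edges carry independent real weights, with law $P$ if planted and $Q$ otherwise. For each tuple $e$ we observe $Y_e$, which is the weight if $e$ is an edge and $\varnothing$ if not. We want to estimate $X_e=\mathbf 1\{e\in M\}$. The parameters $k\ge3$, $d$, $P$, $Q$ are fixed and known, and $n\to\infty$. The case $P=Q$ is the \emph{unweighted} model, for which the following is known.

\begin{theorem}[\cite{VY}]\label{thm:earlier}
In the unweighted model there are constants $d^\pm(k)=\eu^{k-1}-\frac12+O(k\eu^{-(k-1)})$ such that $M$ can be recovered with high probability if $d<d^-(k)$, and cannot be recovered up to $o(n)$ errors if $d>d^+(k)$. If $d<(k-1)/4$, it can be recovered in polynomial time.
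\end{theorem}

Villani and Yang conjecture that the linear scaling in $k$ is optimal among polynomial-time algorithms. They support this by a heuristic analysis of belief propagation (BP) \cite[Section~6.3]{VY}. An unconditional lower bound against all polynomial-time algorithms would imply $\mathrm P\ne\mathrm{NP}$, and we do not prove one. We settle the question in the low-degree model of estimation \cite{ScW}, and give a matching algorithm (Theorems~\ref{thm:main} and~\ref{thm:threshold}):
\begin{itemize}
\item Below the BP threshold $d_*$, the matching can be recovered exactly in polynomial time.
\item Estimators of degree $o(n^{1/3})$ fail above $d_*$. Outside a countable set of values of $d$, their optimal error equals that of BP.
\item In the unweighted model, $d_*\le4k$ for all $k$, and $d_*/k\to\eu$.
\end{itemize}

Montanari and Wein \cite{MW} showed that message passing is optimal among constant-degree polynomials in rank-one matrix estimation, by symmetrizing the estimator and reducing it to its tree-shaped terms; see \cite{Li} for growing degree. Sohn and Wein \cite{SoW} obtained sharp estimation thresholds at polynomially large degree, by expanding in the underlying independent variables and constructing a dual certificate; see also \cite{FS}. We use both techniques. In those models the signal has independent coordinates. Low-degree bounds for permutation priors, without sharp constants, appear in \cite{EGV}.

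The dependence in a matching is the main obstacle here. Two disjoint parts of a monomial can be joined by a planted edge that does not appear in the monomial, so disconnected terms do not factor. We first write a certificate on the infinite tree, starting from a BP fixed point at a slightly smaller value of $d$. We then add corrections, supported on forests, that cancel the disconnected terms exactly. Each additional component can be placed in about $n$ ways, and this makes the corrections cheap.

Section~\ref{sec:main} gives the definitions and the results. Sections~\ref{sec:ub} and~\ref{sec:lb} prove the upper and lower bounds, and Section~\ref{sec:thr} estimates the threshold. Two routine lemmas are proved in the appendix.

\section{Main results}\label{sec:main}

\subsection{Background: BP}

The local limit of the hypergraph is the following tree. A \emph{free} vertex has a Poisson$(d)$ number of noise edges below it. A \emph{covered} vertex has, in addition, one planted edge below it. Each of these edges has a weight and $k-1$ child vertices. The children of a planted edge are free, and those of a noise edge are covered. The observer sees the tree and the weights, but not which edges are planted.

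An \emph{experiment} is a pair $\nu=(\nu_1,\nu_0)$ of probability measures on a standard Borel space. Its risk is
\[
r_d(\nu):=\inf_h\Big\{\int(1-h)^2\,\de\nu_1+d\int h^2\,\de\nu_0\Big\}.
\]
Let $\omega=(P,Q)$, and let $\mu^d$ be the pair of laws of the observed tree below a free and a covered vertex, in this order. Define
\[
\mse(d):=r_d\big(\omega\otimes(\mu^d)^{\otimes k}\big),\qquad d_*:=\inf\{d:\mse(d)>0\}.
\]
The observer can attach extra noise edges with fresh subtrees without knowing the planted edges. Hence $\mse$ is non-decreasing, and we write $\mse(d-)$ for its left limit.

Let $L=\de P/\de Q\in[0,\infty]$. BP starts from $S^0\equiv1$ and computes
\begin{equation}\label{eq:bp}
S^{t+1}_{v\to e}=\frac1d\sum_{e'\ni v,\ e'\ne e}\frac{L(Y_{e'})}{\prod_{u\in e'\setminus v}S^t_{u\to e'}},
\qquad
\widehat X^t_e=\frac{L(Y_e)}{L(Y_e)+d\prod_{v\in e}S^t_{v\to e}},
\end{equation}
where $e,e'$ range over edges. We put $\widehat X^t_e=0$ for non-edges, and resolve indeterminate expressions by any fixed convention. On the tree, $S^t$ is the likelihood ratio of `covered' to `free' given $t$ layers. Thus $\widehat X^t$ is a posterior probability, and its risk tends to $\mse(d)$ by martingale convergence.

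\subsection{Background: low-degree estimators}

A function of $Y$ has \emph{degree at most $D$} if it is a sum of bounded measurable functions, each depending on at most $D$ coordinates $Y_e$. In the unweighted model this includes every polynomial of degree $D$ in the edge indicators. Set
\[
\MMSE_n(D):=\inf\Big\{\frac1n\sum_e\E\big[(f_e(Y)-X_e)^2\big]:\ \deg f_e\le D\text{ for all }e\Big\}.
\]
The zero estimator has error $1$.

\subsection{Statement of main results}

\begin{theorem}\label{thm:main}
Fix $k\ge3$, $d>0$ and any laws $P,Q$.
\begin{enumerate}
\item[(a)] For every $\varepsilon>0$ there is a constant $D$ with $\limsup_n\MMSE_n(D)\le\mse(d)+\varepsilon$.
\item[(b)] If $d<d_*$, a polynomial-time algorithm, given the likelihood ratios $L(Y_e)$, outputs $M$ with probability tending to one.
\item[(c)] If $D_n=o(n^{1/3})$, then $\liminf_n\MMSE_n(D_n)\ge\mse(d-)$. This is positive for $d>d_*$.
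\end{enumerate}
In particular, if $D_n\to\infty$ and $D_n=o(n^{1/3})$, then $\MMSE_n(D_n)\to\mse(d)$ for all but countably many $d$.
\end{theorem}

Let $\chi:=\int L\,\de P\in[1,\infty]$, so that $\chi=1$ in the unweighted model.

\begin{theorem}\label{thm:threshold}
We have $d_*>0$, and $\mse(d_*)>0$ if $d_*<\infty$. If $\chi<\infty$, then $d_*\le4\chi k$ for all $k\ge3$, and
\[
d_*=(\eu+o(1))\,\chi k\qquad\text{as }k\to\infty\text{ with }P,Q\text{ fixed}.
\]
Moreover, $\mse(d)\ge1-O(1/k)$ for $d\ge\eu^{1+8/k}\chi k$.
\end{theorem}

\paragraph{The hard phase.} The error jumps at $d_*$, as predicted in \cite{ATSZ}. In the unweighted model, the first-moment bound of \cite[Section~2.2]{VY} gives exact recovery for $d<\eu^{(k-1)\alpha}$, where $\alpha\in(0,1)$ solves $1-\alpha=\eu^{-(k-1)\alpha}$. For $k\ge4$ we have $\alpha>0.94$, and this bound exceeds $4k$. So for every $k\ge4$ there is an interval on which $M$ is identifiable but low-degree estimators fail. For large $k$ it runs from about $\eu k$ to about $\eu^{k-1}$.

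\paragraph{Limitations.} We have not optimized the exponent $1/3$. At a discontinuity of $\mse$, we only place the low-degree error between $\mse(d-)$ and $\mse(d)$. For $k=3$ the threshold is characterized exactly, but our explicit bound is too weak to show that it lies below the statistical threshold.

\section{Proof of Theorem~\ref{thm:main}: Upper bound}\label{sec:ub}

Explore a fixed number of layers around an edge $e$. Each step reveals a binomial number of noise edges and at most one planted edge, and the exploration meets itself with probability $o(1)$. Hence the neighborhood converges in total variation to the tree above, both when $e$ is planted and when it is noise. Neighborhoods of two typical edges are asymptotically independent. Their sizes have bounded moments of every order, by comparison with a branching process. It follows that the error of $\widehat X^t$ converges to its risk on the tree. Part (a) is then a consequence of the next lemma.

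\begin{lemma}\label{lem:dense}
For any $t$ and $\varepsilon>0$, some estimator of constant degree has limiting error within $\varepsilon$ of that of $\widehat X^t$.
\end{lemma}

For part (b) we use expansion.

\begin{lemma}\label{lem:expand}
There is $\delta>0$ such that, with high probability, every set $A$ of at most $\delta n$ edges spans at least $(k-\frac76)|A|$ vertices.
\end{lemma}

Let $d<d_*$ and $\widehat M=\{e:\widehat X^t_e>1/2\}$. For a large constant $t$, the mean of $|\widehat M\triangle M|/n$ is as small as we wish, and its variance tends to zero. So we may assume that $|\widehat M\triangle M|\le\delta n/(4k)$ and that the conclusion of Lemma~\ref{lem:expand} holds.

We find a small superset of the errors by a variant of Viderman's decoder \cite{Vid}. Let $U_0$ be the set of vertices that do not lie in exactly one edge of $\widehat M$, so $|U_0|\le\delta n/4$. Start with $U=U_0$ and $A=\emptyset$. As long as possible, choose outside $A$ either
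\begin{enumerate}
\item[(i)] an edge with at least two vertices in $U$, or
\item[(ii)] two edges that both meet $U$ and share a vertex outside $U$.
\end{enumerate}
Add the chosen edges to $A$ and their vertices to $U$. Then $|U|\le|U_0|+(k-\frac32)|A|$ at all times. While $|A|\le\delta n$, expansion gives $|A|\le3|U_0|\le3\delta n/4$. Since $|A|$ grows by at most two per step, this bound holds until the process stops.

At the end, let $Z=(\widehat M\triangle M)\setminus A$. A vertex outside $U$ lies in zero or two edges of $Z$. Let $Z_1$ consist of the edges of $Z$ that meet $U$. By (i), each has exactly one vertex in $U$. By (ii), each of its other vertices lies in an edge of $Z\setminus Z_1$. Thus $(k-1)|Z_1|\le k|Z\setminus Z_1|$, so $|Z_1|\le\frac35|Z|$. The number of vertices spanned by $Z$ is therefore at most
\[
|Z_1|+\frac{k|Z|-|Z_1|}2\le\Big(\frac k2+\frac3{10}\Big)|Z|.
\]
Since $\frac k2+\frac3{10}<k-\frac76$, we get $Z=\emptyset$. So $X_e$ is known for all $e\notin A$.

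Finally, $k-\frac76>\frac k2$, so every non-empty subset of $A$ has a vertex lying in exactly one of its edges. The equations $\sum_{e\ni v}X_e=1$ then determine the remaining unknowns one at a time. This proves (b).

\section{Proof of Theorem~\ref{thm:main}: Lower bound}\label{sec:lb}

\subsection{Certificates}

Take finite sets $\cW$ of \emph{colors} and $\Sigma$ of \emph{symbols}, with positive numbers $a_w,b_w$ for $w\in\cW$ and $a_\sigma,b_\sigma$ for $\sigma\in\Sigma$. For a word $\tau=(w,\sigma_1,\dots,\sigma_j)$, let $a_\tau$ and $b_\tau$ be the products over its letters. Let $\mathcal F$ be the Hilbert space of power series in variables $T_\tau$, $\tau\in\cW\times\Sigma^{k-1}$, in which the monomials are orthogonal and
\[
\|T^m\|^2=\prod_\tau\frac{m_\tau!}{(d\,b_\tau)^{m_\tau}}.
\]

\begin{definition}
A \emph{certificate} consists of these data, probability measures $K_w$ on $\R$, series $q_{\sigma\tau}\in\mathcal F$, and a number $\theta<1$, with the following properties. Each series $q_\sigma:=\sum_\tau(1+T_\tau)q_{\sigma\tau}$ has constant term $1$, and for all bounded $\varphi$ and all $x\in\R^\Sigma$,
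\begin{gather}
\sum_wa_wK_w\le P,\qquad\sum_wb_w\Big(\int\varphi\,\de K_w\Big)^2\le\int\varphi^2\,\de Q,\label{eq:C1}\\
\Big\|\sum_\sigma x_\sigma q_\sigma\Big\|^2\le\theta\sum_\sigma\frac{x_\sigma^2}{a_\sigma},\qquad
\sum_\tau\frac1{a_\tau}\Big\|\sum_\sigma x_\sigma q_{\sigma\tau}\Big\|^2\le\theta\sum_\sigma\frac{x_\sigma^2}{b_\sigma}.\label{eq:C2}
\end{gather}
Its \emph{value} is $\val:=\sum_{\rho\in\cW\times\Sigma^k}\big(a_\rho^{-1}+(d\,b_\rho)^{-1}\big)^{-1}$.
\end{definition}

Informally, $T_\tau$ stands for a centered noise edge at a vertex, and $1+T_\tau$ for a planted edge. The definition says that the same series $q_\sigma$ can be produced cheaply at a free vertex and at a covered vertex.

\begin{proposition}\label{prop:cert}
For every certificate and $D_n=o(n^{1/3})$, we have $\liminf_n\MMSE_n(D_n)\ge\val$.
\end{proposition}

\begin{proposition}\label{prop:exist}
If $d'<d$, $\mse(d')>0$ and $\varepsilon>0$, there is a certificate with $\val\ge(1-\varepsilon)\,\mse(d')$.
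\end{proposition}

Together these give Theorem~\ref{thm:main}(c). We prove the first in Sections~\ref{sec:forest}--\ref{sec:construct} and the second in Section~\ref{sec:exist}.

\subsection{Reduction to forests}\label{sec:forest}

We first arrange that
\begin{equation}\label{eq:normal}
P=\sum_wa_wK_w .
\end{equation}
Let $A=\sum_wa_w\le1$, and write $P=AP'+(1-A)P''$ with $P'=A^{-1}\sum_wa_wK_w$. Condition on the planted edges whose weights were drawn from $P''$, and on $Y_e$ for all tuples that meet them. What remains is an instance with planted law $P'$, edge probability $p$, and $n'\sim\mathrm{Bin}(n,A)$ vertices per part. Fixing coordinates does not increase the degree. The substitution
\[
a_w\to a_w/A,\qquad b_\sigma\to b_\sigma/A,\qquad d\to dA^{k-1}
\]
gives a certificate for the new instance, with value $\val/A$. With high probability $n'/n=A+O(n^{-1/3})$. So it suffices to prove Proposition~\ref{prop:cert} under \eqref{eq:normal}, provided we allow $pn^{k-1}=d+O(n^{-1/3})$. We write $D=D_n$ and assume $D\ge1$.

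Fix a tuple $e_0$ and call its vertices the \emph{roots}. Let $\E_1$ be expectation given $e_0\in M$. Let $\E_0$ be expectation given that $e_0$ is a noise edge whose vertices lie in $k$ different planted edges. These events have probabilities $n^{1-k}$ and $(d+o(1))n^{1-k}$. It is therefore enough to show that
\begin{equation}\label{eq:goal}
\E_1(1-f)^2+d\,\E_0f^2\ge\val-o(1)
\end{equation}
uniformly over $f$ of degree at most $D$. As in \cite{MW}, convexity lets us assume that $f$ is invariant under the permutations of each $V_i$ that fix the root. We may then condition $\E_s$ on any one admissible matching $M$.

By a \emph{forest} we mean a finite $k$-partite hypergraph with acyclic incidence graph and edges colored by $\cW$. It may have roots, and only roots may be isolated. We identify forests under isomorphisms preserving parts, colors and roots. Consider the following spaces of linear combinations, in which forests with more than $D$ edges are set to zero.
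\begin{itemize}
\item $\mathfrak A$ is spanned by unrooted forests. It is a commutative algebra under disjoint union.
\item $\mathfrak B_i$ is spanned by forests with one root, in part $i$. It is an $\mathfrak A$-algebra under gluing of roots.
\item $\mathfrak C$ is spanned by pairs $(w,H)$, where $w\in\cW$ and $H$ has one root in each part, in different components. It is an $\mathfrak A$-module.
\end{itemize}
Elements of $\mathfrak A$ with constant term $1$ have inverses and $k$-th roots, given by binomial series. Let $z_w$ be a single edge of color $w$, and put $\zeta:=1+\sum_wa_wz_w$.

Let $\pi=(1-p)\delta_\varnothing+pQ$ be the law of a non-planted coordinate. For $(w,H)\in\mathfrak C$, place $H$ in the vertex set with its roots at $e_0$. Let $\Lambda_f(w,H)$ be the integral of $f$ against the product measure with factor $K_w$ at $e_0$, factor $K_{w(e)}-\pi$ at each $e\in H$, and $\pi$ elsewhere. By symmetry this does not depend on the placement. The same integral vanishes if $H$ has more than $D$ edges. Thus $\Lambda_f$ is a linear functional on $\mathfrak C$.

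Now let $\alpha$ be a set of tuples outside $M\cup\{e_0\}$. Let $M(\alpha)$ consist of the edges of $M\setminus\{e_0\}$ that meet $e_0$ or a member of $\alpha$. Color $e_0$, $\alpha$ and $M(\alpha)$. Let $\hat f_s(\alpha)$ be the integral of $f$ against the product measure with factors $K_{w(e)}$ on $\{e_0\}\cup M(\alpha)$, $K_{w(e)}-\pi$ on $\alpha$, $P$ on the rest of $M$, and $\pi$ elsewhere.

On $M\setminus\{e_0\}$, expand $K_w=\pi+(K_w-\pi)$ and $P=\pi+\sum_wa_w(K_w-\pi)$. If $\alpha\cup M(\alpha)$ is a forest with the roots in different components, this gives
\begin{equation}\label{eq:coef}
\hat f_s(\alpha)=\Lambda_f\Big(\zeta^{\,n-s-|M(\alpha)|}\sum_{\beta\subseteq M(\alpha)}\big(w(e_0),\alpha\cup\beta\big)\Big).
\end{equation}
We also have a Bessel inequality. With $c_1=a_{w(e_0)}$ and $c_0=b_{w(e_0)}$,
\begin{equation}\label{eq:bessel}
\sum_{\alpha,\ \text{colorings}}c_s\prod_{e\in\alpha}p\,b_{w(e)}\prod_{e\in M(\alpha)}a_{w(e)}\;\hat f_s(\alpha)^2\le\E_sf^2 .
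\end{equation}
Indeed, applying \eqref{eq:C1} to $\varphi-\int\varphi\,\de\pi$ gives
\[
\Big(\int\varphi\,\de\pi\Big)^2+\sum_wp\,b_w\Big(\int\varphi\,\de(K_w-\pi)\Big)^2\le\int\varphi^2\,\de\pi .
\]
Tensorize this over the coordinates outside $M\cup\{e_0\}$, with the other weights held fixed. Then integrate over those weights. For each $\alpha$, use $\sum_wa_w(\int\varphi\,\de K_w)^2\le\int\varphi^2\de P$ on $M(\alpha)$, and Jensen's inequality on the other edges of $M\setminus\{e_0\}$. At $e_0$, use the same bound as on $M(\alpha)$ if $s=1$, and \eqref{eq:C1} if $s=0$.

\subsection{Diagrams}

We organize the sets $\alpha$ using finite objects, defined recursively. All edges are colored, and each is marked planted or noise.
\begin{itemize}
\item A \emph{free diagram} is a root vertex with a multiset of noise branches. It is \emph{trivial} if the multiset is empty. A \emph{covered diagram} is a free diagram with one planted branch added at the root.
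\item A \emph{noise branch} is a noise edge through the root, a covered diagram at each of its other $k-1$ vertices, and an ordered list of loose parts. A \emph{planted branch} is defined in the same way, with a planted edge and free diagrams.
\item A \emph{closed diagram} is a central edge with a diagram at each of its $k$ vertices. In \emph{kind $1$}, the edge is planted and the diagrams are free. In \emph{kind $0$}, the edge is noise and the diagrams are covered.
\item A \emph{loose part} is a closed diagram other than a single planted edge.
\end{itemize}
Loose parts are separate components of the underlying forest, and each of these components contains a noise edge. Hence only finitely many diagrams have a given number of noise edges.

Declare distinct objects orthogonal, and set
\[
\|\Delta\|^2:=|\Aut\Delta|\;\eta^{\,j}\prod_{e\text{ noise}}\frac1{d\,b_{w(e)}}\prod_{e\text{ planted}}\frac1{a_{w(e)}}.
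\]
Here $j$ is the total number of list entries in $\Delta$, automorphisms permute equal noise branches at a vertex, and $\eta>0$ is a small constant chosen below. All constructions extend multilinearly. Up to the displayed constants they are Hilbert tensor products, except that the free diagrams span the symmetric Fock space over the noise branches. Lists are multiplied by concatenation, and the empty list is $1$.

The \emph{evaluation} of an object with noise edges $\alpha$ and planted edges $\Gamma$ is
\[
\ev\Delta:=\zeta^{-|\Gamma|}\sum_{\beta\subseteq\Gamma}(\alpha\cup\beta).
\]
It lies in $\mathfrak B_i$ for objects rooted in part $i$, and in $\mathfrak A$ for closed diagrams and lists. It is multiplicative over the branches at a root and over the entries of a list.

Let $\cl:\mathfrak B_i\to\mathfrak A$ forget the root. Let $J_w$ join $k$ rooted forests by a new edge of color $w$, giving an element of $\mathfrak A$. We use the same notation when it joins $k-1$ rooted forests to a new root. Both maps are $\mathfrak A$-multilinear. Consider a branch or closed diagram whose first edge has color $w$ and carries diagrams $\Delta_j$ and list $\ell$, with $\ell=1$ in the closed case. Its evaluation is
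\begin{equation}\label{eq:rules}
J_w\big((\ev{\Delta_j})_j\big)\ev\ell\quad\text{(noise)},\qquad
\zeta^{-1}\Big[J_w\big((\ev{\Delta_j})_j\big)+\prod_j\cl\ev{\Delta_j}\Big]\ev\ell\quad\text{(planted)}.
\end{equation}
The product of closures is the disconnected term that we will have to cancel.

For a closed diagram, also let $\ev\Delta_\circ\in\mathfrak C$ consist of the central color and the disjoint union of $\ev{\Delta_1},\dots,\ev{\Delta_k}$, with the roots retained.

\begin{lemma}\label{lem:embed}
Fix $\eta>0$. If $u$ is a square-summable combination of closed diagrams of kind $s$, then, uniformly in $u$ and $f$,
\[
\Lambda_f\big(\zeta^{n-s}\ev u_\circ\big)^2\le(1+o(1))\,\|u\|^2\,d^{1-s}\,\E_sf^2 .
\]
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, it suffices to bound $\sum_\Delta\Lambda_f(\zeta^{n-s}\ev\Delta_\circ)^2/\|\Delta\|^2$. Suppose $\Delta$ has $m_0$ noise edges other than the central edge, and $j$ loose parts. We may assume $j\le m_0\le D$, since otherwise $\ev\Delta_\circ=0$.

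The planted edges partition the vertices of $\Delta$. Exactly $m_1=(k-1)m_0+j$ of them avoid the central edge. Indeed, a noise branch accounts for $k-1$ of these, a loose part of kind $0$ for $k$, and a loose part of kind $1$ for one.

Send the central edge to $e_0$, and send these $m_1$ edges injectively to edges of $M$ that avoid $e_0$. This determines an embedding of $\Delta$. Its non-central noise edges form a set $\alpha$, and its non-central planted edges form $M(\alpha)$. By \eqref{eq:coef},
\[
\Lambda_f(\zeta^{n-s}\ev\Delta_\circ)=\hat f_s(\alpha).
\]
There are $(1-O(D^2/n))n^{m_1}$ such injections, and $\Aut\Delta$ acts freely on them. So $\Delta$ has $(1+o(1))n^{m_1}/|\Aut\Delta|$ distinct copies.

Conversely, a colored set $\alpha$ determines $j$, as the number of components of $\alpha\cup M(\alpha)$ without a root. It underlies at most $(CD)^{3j}$ copies of diagrams, where $C=C(k)$. This is because a copy is specified by three choices for each such component: its central edge, the branch whose list contains it, and its position in that list.

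Finally, $d^{m_0}/n^{m_1}=(1+o(1))p^{m_0}n^{-j}$. Our sum is thus at most $(1+o(1))d^{1-s}$ times the left side of \eqref{eq:bessel}, with an extra factor $((CD)^3/(\eta n))^j$ in each term. For large $n$ this factor is at most $1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cert}}\label{sec:construct}

\begin{lemma}\label{lem:construct}
For small enough $\eta$, there are combinations $\sF_{i\sigma}$ of free diagrams and $\sC_{i\sigma}$ of covered diagrams, rooted in part $i$, such that
\begin{equation}\label{eq:gram}
\Big\|\sum_\sigma x_\sigma\sF_{i\sigma}\Big\|^2\le\theta\sum_\sigma\frac{x_\sigma^2}{a_\sigma},\qquad
\Big\|\sum_\sigma x_\sigma\sC_{i\sigma}\Big\|^2\le\theta\sum_\sigma\frac{x_\sigma^2}{b_\sigma}
\end{equation}
for all $x$. The trivial diagram has coefficient $1$ in $\sF_{i\sigma}$. Moreover, there are $\lambda_1,\dots,\lambda_k\in\mathfrak A$ with
\begin{equation}\label{eq:match}
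\ev{\sC_{i\sigma}}=\lambda_i\ev{\sF_{i\sigma}},\qquad\lambda_1\cdots\lambda_k=\zeta^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{The recursion.} Given families $\sF,\sC$, we build new ones. For $\rho\in\Sigma^k$, let $\Delta^1_{w\rho}$ be the closed diagram with central color $w$ carrying $\sF_{1\rho_1},\dots,\sF_{k\rho_k}$. Define $\Delta^0_{w\rho}$ likewise using $\sC$. Let $g_\rho$ be
\[
\sum_wa_w\big(\Delta^1_{w\rho}-\Delta^0_{w\rho}\big)
\]
with the single planted edges deleted, viewed as a combination of one-entry lists.

Fix a symbol $o$ and write $\mathbf o=(o,\dots,o)$. Given a part $i$ and a word $\tau=(w,(\sigma_j)_{j\ne i})$, let $\rho(\tau)\in\Sigma^k$ have $\sigma_j$ in position $j\ne i$ and $o$ in position $i$. Define, by power series,
\[
\ell_\tau:=(1+g_{\rho(\tau)})^{-1}(1+g_{\mathbf o})^{1/k}.
\]
Let $\sN_\tau$ be the noise branch of color $w$ carrying the $\sC_{j\sigma_j}$ and the list $\ell_\tau$. Let $\sP_\tau$ be the planted branch of color $w$ carrying the $\sF_{j\sigma_j}$ and the same list. The new families are
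\begin{equation}\label{eq:rec}
\sF_{i\sigma}=q_\sigma(\sN),\qquad\sC_{i\sigma}=\sum_\tau\sP_\tau\,q_{\sigma\tau}(\sN).
\end{equation}

\emph{Norms.} Suppose the old families satisfy \eqref{eq:gram}. Then $\|g_\rho\|=O(\sqrt\eta)$, and so $\|\ell_\tau-1\|=O(\sqrt\eta)$. The constants depend only on $k$, $d$ and the certificate. Tensorizing \eqref{eq:gram} and using the triangle inequality, we get
\[
\Big\|\sum_\tau x_\tau\sN_\tau\Big\|\le\big(\theta^{(k-1)/2}+O(\sqrt\eta)\big)\Big(\sum_\tau\frac{x_\tau^2}{d\,b_\tau}\Big)^{1/2}.
\]
The same bound holds for $\sP$, with $a_\tau$ in place of $d\,b_\tau$. Fix $\eta$ so that the prefactor is at most $1$. A contraction induces a contraction on symmetric Fock spaces, so $q\mapsto q(\sN)$ is a contraction on $\mathcal F$. By \eqref{eq:C2}, the new families satisfy \eqref{eq:gram}.

Start the recursion with $\sF$ trivial and $\sC=0$. This satisfies \eqref{eq:gram}, by looking at constant terms in \eqref{eq:C2}. Grade diagrams by their number of noise edges. The terms of grade at most $r$ in the new $\sF$ depend only on old terms of grade less than $r$. Those of the new $\sC$ depend on these and on the old $\sF$ up to grade $r$. So every coefficient is eventually constant. The limit is a fixed point of \eqref{eq:rec}, and it satisfies \eqref{eq:gram} by Fatou's lemma. The trivial diagram has coefficient $q_\sigma(0)=1$.

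\emph{Evaluations.} For this fixed point, put
\[
h_{i\sigma}=\cl\ev{\sF_{i\sigma}},\qquad\gamma_\rho=\zeta^{-1}\prod_jh_{j\rho_j},\qquad\lambda_i=\gamma_{\mathbf o}^{1/k}/h_{io}.
\]
Then $\prod_i\lambda_i=\zeta^{-1}$. We show by induction on $t$ that $\ev{\sC_{i\sigma}}$ and $\lambda_i\ev{\sF_{i\sigma}}$ agree on forests with fewer than $t$ edges. The case $t=0$ is vacuous. Assume the claim for $t$, and let $\equiv$ denote agreement on forests with at most $t$ edges.

The map $J_w$ adds an edge, so
\[
J_w\big((\ev{\sC_{j\rho_j}})_j\big)\equiv\zeta^{-1}J_w\big((\ev{\sF_{j\rho_j}})_j\big).
\]
The single planted edges deleted from $g_\rho$ evaluate to $\zeta^{-1}\sum_wa_w(z_w+1)=1$. By \eqref{eq:rules}, it follows that $1+\ev{g_\rho}\equiv\gamma_\rho$. Writing $\kappa_\tau=\prod_{j\ne i}h_{j\sigma_j}$, we obtain
\[
\ev{\ell_\tau}\equiv\gamma_{\mathbf o}^{1/k}/\gamma_{\rho(\tau)}=\zeta\lambda_i/\kappa_\tau .
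\]
Let $E_\tau=J_w((\ev{\sF_{j\sigma_j}})_{j\ne i})$. Using \eqref{eq:rules} again,
\[
\ev{\sN_\tau}\equiv\Big(\prod_{j\ne i}\lambda_j\Big)E_\tau\,\frac{\zeta\lambda_i}{\kappa_\tau}=\frac{E_\tau}{\kappa_\tau},
\qquad
\ev{\sP_\tau}\equiv\frac{E_\tau+\kappa_\tau}{\zeta}\cdot\frac{\zeta\lambda_i}{\kappa_\tau}\equiv\lambda_i\big(1+\ev{\sN_\tau}\big).
\]
Substituting into \eqref{eq:rec} and using $q_\sigma=\sum_\tau(1+T_\tau)q_{\sigma\tau}$ gives $\ev{\sC_{i\sigma}}\equiv\lambda_i\ev{\sF_{i\sigma}}$.
\end{proof}

We can now prove \eqref{eq:goal}. Take real numbers $x_\rho$, $\rho\in\cW\times\Sigma^k$, with sum $1$. Set $u_s=\sum_\rho x_\rho\Delta^s_\rho$, built from the families of Lemma~\ref{lem:construct}. By \eqref{eq:match}, $\ev{u_0}_\circ=\zeta^{-1}\ev{u_1}_\circ$. Hence
\[
\Phi(f):=\Lambda_f\big(\zeta^{n-1}\ev{u_1}_\circ\big)=\Lambda_f\big(\zeta^n\ev{u_0}_\circ\big).
\]
For the constant function $1$, only edgeless forests contribute, so $\Phi(1)=1$. Bound $\Phi(1-f)$ using $u_1$ and $\Phi(f)$ using $u_0$. Lemma~\ref{lem:embed} and Cauchy--Schwarz give
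\[
1=\big(\Phi(1-f)+\Phi(f)\big)^2\le(1+o(1))\big(\|u_1\|^2+\|u_0\|^2\big)\big(\E_1(1-f)^2+d\,\E_0f^2\big).
\]
By \eqref{eq:gram}, $\|u_1\|^2+\|u_0\|^2\le\sum_\rho x_\rho^2\big(a_\rho^{-1}+(d\,b_\rho)^{-1}\big)$. The minimum of the right side over $x$ is $1/\val$. This proves \eqref{eq:goal} and Proposition~\ref{prop:cert}.

\subsection{From BP to certificates: proof of Proposition~\ref{prop:exist}}\label{sec:exist}

For an experiment $\nu$ and $x>0$, let $B_\nu(x)=\int\min(\de\nu_1,x\,\de\nu_0)$. Blackwell's theorem \cite{Bla} states that $B_\nu\le B_{\nu'}$ if and only if a single Markov kernel maps $\nu_s$ to $\nu'_s$ for both $s$. This order is preserved by products, and $r_d$ is monotone in it.

For $u\in(0,1]$, let $u\nu$ be the experiment that announces $s$ with probability $1-u$, and otherwise runs $\nu$. Then $B_{u\nu}=uB_\nu$ and $r_d(u\nu)=u\,r_d(\nu)$. Also, $(u\nu)\otimes\nu'$ is equivalent to $u(\nu\otimes\nu')$.

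Let $\Pi_d\nu$ be the experiment that shows a Poisson process of intensity $d\cdot\nu_0$, with one extra point of law $\nu_1$ when $s=0$. The map $\Pi_d$ preserves the order, and
\[
\mu^d=\Pi_d\big(\omega\otimes(\mu^d)^{\otimes(k-1)}\big).
\]
Let $R,R_1,R_2,\dots$ be independent copies of the likelihood ratio $\de\nu_1/\de\nu_0$ under $\nu_0$. By Mecke's formula,
\begin{equation}\label{eq:pois}
B_{\Pi_d\nu}(x)=\E\min(1,xS_d),\qquad S_d=\frac1d\sum_{i\le\mathrm{Poisson}(d)}R_i .
\end{equation}
Passing to $u\nu$ retains each term of this sum with probability $u$. By concavity, $B_{\Pi_d(u\nu)}\ge uB_{\Pi_d\nu}$.

\paragraph{Step 1: a strict inequality.} Apply \eqref{eq:pois} to $\nu=\omega\otimes(\mu^{d'})^{\otimes(k-1)}$. Since $\mse(d')>0$, the variable $R$ is not almost surely zero.

Choose $u<1$ with $d'':=du^{k-1}>d'$. Let $\mu$ be the modification of $\mu^{d'}$ that, only when $s=0$, announces $s$ with probability $1-u$. Put $\mu^+=\Pi_d(\omega\otimes\mu^{\otimes(k-1)})$. The modification replaces $R$ by $R/u^{k-1}$ with probability $u^{k-1}$, and by $0$ otherwise. Therefore
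\[
B_\mu(x)=\E\min(1,uxS_{d'}),\qquad B_{\mu^+}(x)=\E\min(1,xS_{d''}).
\]
We claim that
\begin{equation}\label{eq:strict}
\inf_{x>0}B_{\mu^+}(x)/B_\mu(x)>1 .
\end{equation}
Obtain $S_{d'}$ by thinning the terms of $S_{d''}$, so that its conditional mean is $S_{d''}$. With positive probability, its conditional law charges both $0$ and $(1/x,\infty)$. So Jensen's inequality is strict, and the ratio exceeds $1$ at every $x$. The ratio is continuous. It tends to $1/u>1$ as $x\to0$, and to $\mathbb P(S_{d''}>0)/\mathbb P(S_{d'}>0)>1$ as $x\to\infty$. This proves \eqref{eq:strict}.

\paragraph{Step 2: finite alphabets.} For any experiment, $B(x)=\E\min(1,xS)$, where $S$ is the likelihood ratio of $s=0$ to $s=1$, sampled under $s=1$. Approximate $S$ from below by an increasing sequence of simple random variables. The function $B(x)/\min(1,x)$ extends continuously to $[0,\infty]$, and is positive there unless $B=0$. By Dini's theorem, for any $\varepsilon'>0$ there are finite experiments $\hat\mu,\hat\omega$ with
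\[
(1-\varepsilon')B_\mu\le B_{\hat\mu}\le B_\mu,\qquad(1-\varepsilon')B_\omega\le B_{\hat\omega}\le B_\omega .
\]
Let $\Sigma$ and $\cW$ be their sets of outcomes that are possible under both hypotheses. Let $a$ and $b$ be the probabilities of these outcomes under $s=1$ and $s=0$. Blackwell's theorem gives measures $K_w$ with $\sum a_wK_w\le P$ and $\sum b_wK_w\le Q$, which implies \eqref{eq:C1}. Since $B_\mu\ge uB_{\mu^{d'}}$,
\[
\val=r_d(\hat\omega\otimes\hat\mu^{\otimes k})\ge(1-\varepsilon')^{k+1}u^k\,\mse(d').
\]
This is at least $(1-\varepsilon)\mse(d')$ if we take $u$ close to $1$ and then $\varepsilon'$ small.

Put $\hat\mu^+=\Pi_d(\hat\omega\otimes\hat\mu^{\otimes(k-1)})$. Then $B_{\hat\mu^+}\ge(1-\varepsilon')^kB_{\mu^+}$. By \eqref{eq:strict}, for small $\varepsilon'$ there is $\theta<1$ with $B_{\hat\mu}\le\theta B_{\hat\mu^+}$.

\paragraph{Step 3: the series.} In $\hat\mu^+$, points that are certainly noise carry no information, and a point that is certainly planted reveals $s$. The remaining outcomes are count vectors $m=(m_\tau)$, with probabilities
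\[
\po_1(m)=\prod_\tau\eu^{-db_\tau}\frac{(d\,b_\tau)^{m_\tau}}{m_\tau!},\qquad
\po_0(m)=\sum_\tau a_\tau\po_1(m-1_\tau).
\]
Here $1_\tau$ is a unit vector, and terms with a negative count are zero. Apply Blackwell's theorem to $\hat\mu$ and $\theta\hat\mu^+$. It gives probability vectors $G(\sigma,\cdot)$ on $\{m\ne0\}$ such that
\begin{equation}\label{eq:kernel}
\sum_\sigma a_\sigma G(\sigma,m)\le\theta\,\po_1(m),\qquad\sum_\sigma b_\sigma G(\sigma,m)\le\theta\,\po_0(m).
\end{equation}

Let $\psi_m=\prod_\tau(1+T_\tau)^{m_\tau}\eu^{-db_\tau T_\tau}$. These series are orthogonal in $\mathcal F$, and $\|\psi_m\|^2=1/\po_1(m)$. To see this, take one variable and put $\lambda=d\,b_\tau$. Then $\sum_m\psi_my^m/m!=\eu^{y+(y-\lambda)T}$, and the inner product of these generating functions at $y$ and $y'$ is $\eu^{\lambda+yy'/\lambda}$. Define
\[
q_{\sigma\tau}=\sum_mG(\sigma,m)\,\frac{a_\tau\po_1(m-1_\tau)}{\po_0(m)}\,\psi_{m-1_\tau}.
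\]
Then $q_\sigma=\sum_mG(\sigma,m)\psi_m$, which has constant term $1$. With $y_m=\sum_\sigma x_\sigma G(\sigma,m)$, the two left sides in \eqref{eq:C2} equal $\sum_my_m^2/\po_1(m)$ and $\sum_my_m^2/\po_0(m)$. By Cauchy--Schwarz and \eqref{eq:kernel},
\[
y_m^2\le\theta\,\po_1(m)\sum_\sigma G(\sigma,m)\frac{x_\sigma^2}{a_\sigma},\qquad
y_m^2\le\theta\,\po_0(m)\sum_\sigma G(\sigma,m)\frac{x_\sigma^2}{b_\sigma}.
\]
Summing over $m$ proves \eqref{eq:C2}, and also shows that the series converge in $\mathcal F$. This proves Proposition~\ref{prop:exist}.

\section{Proof of Theorem~\ref{thm:threshold}}\label{sec:thr}

\paragraph{An explicit certificate.} Use one color, with $K_w=P$, $a_w=1$ and $b_w=1/\chi$. Then \eqref{eq:C1} holds by Cauchy--Schwarz. Use one symbol, with masses $a,b$, and take $q_{\sigma\tau}=1-T+T^2$, so that $q_\sigma=1+T^3$. With $\lambda=d\,b^{k-1}/\chi$, condition \eqref{eq:C2} holds for some $\theta<1$ if
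\[
1+6\lambda^{-3}<a^{-1},\qquad(1+\lambda^{-1}+2\lambda^{-2})\,a^{-(k-1)}<b^{-1}.
\]
Given $\lambda>0$, such $a,b$ exist whenever
\[
d>\chi\lambda\,(1+\lambda^{-1}+2\lambda^{-2})^{k-1}(1+6\lambda^{-3})^{(k-1)^2}.
\]
In that case, Proposition~\ref{prop:cert} and Theorem~\ref{thm:main}(a) give
\[
\mse(d)\ge\val=\big(a^{-k}+(\lambda b)^{-1}\big)^{-1}>0 .
\]
Taking $\lambda=2k$ gives $d_*\le2\eu^{1/2+1/9}\chi k<4\chi k$. Taking $\lambda=k$ allows $d=\eu^{1+8/k}\chi k$, with $a$ arbitrarily close to $(1+6k^{-3})^{-1}$. The value is then $1-O(1/k)$, and monotonicity extends this bound to larger $d$.

\paragraph{Stability of exact recovery.} Consider tests that decide whether an edge of the tree is planted, using its weight and finitely many layers below its $k-1$ children. Suppose one such test misses a planted edge with probability $\varepsilon_1$, and accepts a noise edge with probability $\varepsilon_0$. Form a new test that accepts an edge if no edge directly below its children is accepted. Its errors are at most $kd\,\varepsilon_0$ and $\varepsilon_1^2$, respectively. Two such steps replace the maximal error $\varepsilon$ by at most $(1+kd)^2\varepsilon^2$. Hence
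\begin{equation}\label{eq:stable}
\mse(d)=0\quad\text{if some test has both errors less than }(1+kd)^{-2}.
\end{equation}

One step from the test that always accepts gives errors at most $kd$ and $0$. So $d_*>0$.

If $\mse(d)=0$, then $\omega$ or $\mu^d$ is a pair of mutually singular measures, and so some finite-depth test satisfies \eqref{eq:stable}. Its errors are continuous in $d$. Thus $\{d:\mse(d)=0\}$ is open, and $\mse(d_*)>0$ if $d_*$ is finite.

\paragraph{Large $k$.} Let $d=c\chi k$ with $c<\eu$ fixed. We must show that $\mse(d)=0$ for large $k$. The recursion below is the one that gives the constant $\eu$ for hidden cliques and communities \cite{DM,Mon}.

Call $s\ge0$ \emph{attainable} if there is a statistic $\xi$ of a fixed number of layers below the children of an edge with the following property. As $k\to\infty$, its law tends to $\mathcal N(s/2,s)$ for a planted edge and to $\mathcal N(-s/2,s)$ for a noise edge. Clearly $0$ is attainable.

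Given $\xi$, score each edge by $g=\min(L\eu^\xi,A)$, where $L$ is evaluated at its weight and $A$ is a constant. Let $\E_1,\E_0$ now refer to a planted and a noise edge of the tree. Sum $g$ over all edges directly below the children of an edge. If that edge is planted, the sum is compound Poisson with variance $(k-1)d\,\E_0g^2$. If it is noise, there are $k-1$ further terms, each with mean $\E_1g$ and bounded variance. By the central limit theorem, an affine function of the sum attains
\[
s'=\lim_{k\to\infty}\frac{k}{d}\,\frac{(\E_1g)^2}{\E_0g^2}.
\]
As $A\to\infty$, the limits of $\E_1g$ and $\E_0g^2$ both tend to $\chi\eu^s$, so $s'\to\eu^s/c$. Since $\eu^s/c-s\ge1/c-1/\eu>0$, arbitrarily large values are attainable. Thus, for any fixed $\varepsilon_*>0$ and large $k$, some test has both errors at most $\varepsilon_*$.

Now suppose a test has both errors at most $\varepsilon\le1/8$. Count the accepted edges directly below the children of an edge. If the edge is planted, the count is Poisson with mean $\lambda\le kd\,\varepsilon$. If it is noise, an independent $\mathrm{Bin}(k-1,1-\varepsilon_1)$ variable is added. Accept when the count is at most $\lambda+(k-1)/2$. By Bernstein's inequality, the new errors are at most
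\[
2\exp\Big(-\frac{c'}{\varepsilon+1/k}\Big),
\]
where $c'>0$ depends only on $\chi$. For small $\varepsilon_*$, this halves the error bound as long as $1/k\le\varepsilon\le\varepsilon_*$. Once $\varepsilon\le1/k$, a further step gives errors at most $2\eu^{-c'k/2}$. For large $k$, \eqref{eq:stable} applies. This completes the proof.

\appendix
\section{Proofs of Lemmas~\ref{lem:dense} and~\ref{lem:expand}}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Define polynomials on the tree recursively. A vertex polynomial of depth $0$ is a constant. An edge polynomial of depth $t$ is a finite sum of products, each consisting of a bounded function of the weight and depth-$t$ vertex polynomials at the children. A vertex polynomial of depth $t+1$ is a polynomial in finitely many sums $\sum_{e'}g(e')$. Here $e'$ ranges over the edges directly below the vertex, and $g$ is an edge polynomial of depth $t$.

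We claim that these are dense in $L^r$ for every finite $r$, with respect to the sum of the two laws of the truncated tree. The step from vertices to edges is the density of tensor products. For the step from edges to vertices, note that functions of the numbers of points in finitely many measurable sets are dense. These counts have exponential moments, so polynomials in them are dense. Finally, replace the indicator of each set by an edge polynomial that is close to it in a sufficiently high norm, and apply H\"older's inequality.

Apply the claim to approximate $\widehat X^t$ in $L^2$, at a root edge with $k$ children. Evaluate the resulting polynomial on the observed hypergraph by the same recursion, and multiply by $\mathbf 1\{Y_e\ne\varnothing\}$. This estimator has constant degree, and is bounded by a constant times a power of the size of a neighborhood. Local convergence and uniform integrability show that its error converges to its risk on the tree.
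\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expand}]
Any $j$ given tuples lie in $M$ with probability at most $((n-j)!/n!)^{k-1}\le(\eu/n)^{(k-1)j}$. So $m$ given tuples are all edges with probability at most $((\eu^{k-1}+d)/n^{k-1})^m$.

Put $v=\lfloor(k-\frac76)m\rfloor$, so that $m\le v\le km$. The expected number of sets of $m$ edges spanning at most $v$ vertices is at most
\[
\binom{kn}{v}\binom{v^k}{m}\Big(\frac{\eu^{k-1}+d}{n^{k-1}}\Big)^m\le\Big(C\,(m/n)^{1/6}\Big)^m,
\]
where $C=C(k,d)$. If $C\delta^{1/6}<1/2$, the sum over $1\le m\le\delta n$ tends to zero.
\end{proof}

\end{document}
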